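\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ddiv}{\operatorname{div}}

\title{Determination of a parabolic source term independent of one spatial variable: a short proof and two counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Imanuvilov and Yamamoto stated that a source factor $f(t,x_1,\dots,x_{n-1})$ in a parabolic equation is determined by data on a part of the boundary. We show that their theorem is false in its full generality, even for the heat equation in a ball. We give a short proof of a corrected theorem, which contains the statement as printed in dimensions $n\le 4$. The proof uses one Carleman estimate, which is proved in full and applied once.}
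\end{abstract}

\section{Inverse Problem.}

We address two questions about a source term which does not depend on the last spatial variable:
\begin{itemize}
\item how to prove simply that boundary data determine it;
\item which hypotheses cannot be omitted.
\end{itemize}
Our starting point is \cite[Theorem 1]{IY}. We do not prove that theorem at full strength, because it is false. We prove it with two corrections, and show by examples that neither can be dropped.

Let $n\ge2$ and let $\Omega\subset\R^n$ be a bounded $C^2$ domain with outward unit normal $\nu$. Fix $\Gamma\subset\partial\Omega$ and a relatively open set $\Gamma_1\subset\Gamma$. We write $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\partial\Omega$, $x=(x',x_n)$, $\pi(x)=x'$ and $\mathcal O=\pi(\Omega)$. A function vanishes \emph{over} $V\subset\R^{n-1}$ if it vanishes for $x'\in V$. The space $H^{1,2}(Q)$ consists of the functions with one derivative in $t$ and two in $x$ in $L^2(Q)$.

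Let $a=(a_{ij})$ be real, symmetric and uniformly positive definite, and set
\[
Pu=\partial_tu-\ddiv(a\nabla u)+b\cdot\nabla u+cu,\qquad \partial_\nu u=a\nabla u\cdot\nu .
\]
As in \cite{IY}, we assume
\begin{equation}\label{coef}
a,\partial_na\in C^1(\overline Q),\quad b,c,R,\partial_nb,\partial_nc,\partial_nR\in C^0(\overline Q),\quad R\ne0\ \text{ on }\overline Q,
\end{equation}
and consider solutions of
\begin{equation}\label{eq}
Pu=R(t,x)f(t,x')\ \text{ in }Q,\quad u|_\Sigma=0,\quad u,\partial_nu\in H^{1,2}(Q),\quad f\in L^2(Q).
\end{equation}
By linearity, the uniqueness question is the following.

\medskip\noindent
{\bf Inverse source problem:} {\it Does $f$ vanish in $Q$ if
\begin{equation}\label{data}
\partial_\nu u=0\ \text{ on }(0,T)\times\Gamma,\qquad f=0\ \text{ on }(0,T)\times\Gamma_1\,?
\end{equation}}

A \emph{patch} is a set $S\subset\Gamma$ which is the graph $x_n=g(x')$ of a $C^2$ function on a domain $\pi(S)\subset\R^{n-1}$. Let $V_0$ be the union of the projections of all patches contained in $\Gamma_1$. From the second datum we use only that $f=0$ over $V_0$.

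\medskip\noindent
{\bf Condition 1.} {\it For every $y'$ in a dense set $\mathcal D\subset\mathcal O$ there is a chain of patches $S_1,\dots,S_K$ such that $S_1$ meets $\Gamma_1$, each $S_k$ with $k\ge2$ meets $S_{k-1}$, and $y'\in\pi(S_K)$.}
\medskip

Theorem 1 of \cite{IY} asserts uniqueness under this condition, with $C^3$ patches over smooth bounded domains. It has two readings. In the \emph{printed form}, the point of $S_K$ over $y'$ must also lie in $\Gamma_1$, which makes the chain superfluous. The proof in \cite{IY} addresses the \emph{chain form}, in which this point need only lie in $\Gamma$. We treat both forms. The hypothesis missing from the chain form is a sign condition.

\medskip\noindent
{\bf Condition 2.} {\it The chains can be chosen so that each $S=S_k$ has one of the following properties.

{\rm(a)} The conormal $a\nu$ is parallel to the $x_n$-axis on $(0,T)\times S$.

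{\rm(b)} With $O=\pi(S)$ and $Z=O\cap\bigl(V_0\cup\bigcup_{j<k}\pi(S_j)\bigr)$, there is a positive function $\psi=\psi(x')\in C^2(O)$ such that
\begin{gather}
\{x'\in O\setminus Z:\psi\ge\delta\}\text{ is compact for all }\delta>0,\quad \nabla\psi\ne0\text{ on }O\setminus Z,\label{psi}\\
\partial_\nu\psi\le0\ \text{ on }(0,T)\times S.\label{sign}
\end{gather}}

A weight of the type (\ref{psi}) is also used in \cite{IY}; the new requirement is (\ref{sign}). The printed form implies Condition 2: take $K=1$, $S_1\subset\Gamma_1$ and $\psi=1$.

\begin{theorem}\label{T1}
Assume {\rm(\ref{coef})--(\ref{data})} and Conditions 1 and 2. Then $f=0$ over an open set containing $\mathcal D$. Moreover, $f=0$ in $Q$ in each of the following cases: $n\le4$; $u$ or $f$ is continuous; $\mathcal O\setminus\mathcal D$ has measure zero.
\end{theorem}

For example, uniqueness holds for the heat equation in the unit ball if $\Gamma$ is the lower hemisphere and $\Gamma_1$ is any neighborhood of its pole: take $\psi=1-|x'|^2$. The usual substitution $u=u_1-u_2$, $f=c_1-c_2$, $R=-u_2$ also gives the coefficient result \cite[Theorem 2]{IY}, provided Condition 2 is added.

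Condition 2 cannot be omitted.

\begin{theorem}\label{T2}
Let $\Omega\subset\R^2$ be the unit disc, $P=\partial_t-\Delta$ and $0<\alpha<1$. There are a positive $R\in C^1(\overline\Omega)$ and a solution $u,f\in C^\infty(\overline Q)$ of {\rm(\ref{eq})} such that $\partial_\nu u=0$ on all of $\Sigma$, $f=0$ for $x_1\le-\alpha$, and $f>0$ for $x_1>-\alpha$.
\end{theorem}

Take $\Gamma=\partial\Omega$ and $\Gamma_1=\partial\Omega\cap\{x_1<-\alpha\}$. Condition 1 holds with $K=1$ and arcs of the lower semicircle. Hence the chain form is false, and so is \cite[Lemma 1]{IY}.

Nor can the list of cases in Theorem \ref{T1} be omitted.

\begin{theorem}\label{T3}
Let $n\ge16$, let $\Omega\subset\R^n$ be the unit ball and $P=\partial_t-\Delta$. There are an open dense set $W\subset\mathcal O$, a positive $R$ with $R,\partial_nR\in C^0(\overline\Omega)$, and a time-independent solution of {\rm(\ref{eq})} such that $u=f=0$ over $W$, but $f\ne0$ in $L^2(Q)$.
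\end{theorem}

With $\Gamma=\Gamma_1=\partial\Omega\cap\pi^{-1}(W)$ and $\mathcal D=W$, this disproves the printed form. Thus the printed form is true for $n\le4$ and false for $n\ge16$. We leave it undecided for $5\le n\le15$, and we do not discuss the Schr\"odinger equation.

The two examples correspond to two gaps in \cite{IY}. First, the Carleman estimate \cite[Lemma 2]{IY} omits the boundary integral in (\ref{bdry}) below, whose sign is governed by (\ref{sign}). Second, a function in $L^2$ which vanishes on an open dense set need not be zero.

For cylindrical domains the problem was studied in \cite{GK}, \cite[Section 9]{Y}, \cite{Ka} and \cite{IKY}. The closest work besides \cite{IY} is \cite{IKY}, from which we take the form of the weight. Eliminating $f$ by differentiation and absorbing the resulting Volterra terms is the method of Bukhgeim and Klibanov \cite{BK}; see \cite{Ka} for its use in the present setting. The computation in Lemma \ref{L2} follows Fursikov and Imanuvilov \cite{FI}. Compared with \cite{IY}, we need no weights singular in time, no trace estimate for $f$, no Morse lemma and no estimates of lateral boundary terms.

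The examples adapt two classical devices. One is to absorb cut-off errors into a coefficient, as in the non-uniqueness constructions of Cohen and Pli\'s \cite[Section 13.6]{H}. The other is to remove a dense family of small balls at little cost in a Sobolev norm, as in \cite{Po}.

We prove Theorem \ref{T1} in Section 2 and construct the examples in Section 3.

\section{Proof of Theorem \ref{T1}.}

We use the classical uniqueness for the homogeneous equation with $C^1$ principal and bounded lower order coefficients (\cite{SS}, after extension by zero; see also \cite{Y}):

\medskip\noindent
(UC) {\it Let $D\subset\Omega$ be a domain, $u\in H^{1,2}((0,T)\times D)$ and $Pu=0$. If the Cauchy data of $u$ vanish, for all $t$, on a nonempty open $C^2$ piece of $\partial D$, then $u=0$ in $(0,T)\times D$.}

\begin{lemma}\label{L1}
Assume {\rm(\ref{coef})--(\ref{data})}. Let $S$ be a patch, $O=\pi(S)$, and let $f=0$ over an open set $Z\subset O$. If a positive $\psi\in C^2(O)$ satisfies {\rm(\ref{psi})} and {\rm(\ref{sign})}, then $f=0$ over $O$.
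\end{lemma}

{\bf Proof.} Suppose that $(t_0,y')\in\supp f$ with $0<t_0<T$ and $y'\in O$. Put $\delta=\psi(y')/2$. Choose an open set $O'\Subset O$ which contains the compact set in (\ref{psi}) and on whose closure $\nabla\psi\ne0$.

Take $\pm(x_n-g(x'))$ as the new variable $x_n$, with the sign that makes it positive in $\Omega$ near $S$. This change has Jacobian $\pm1$ and alters $\partial_n$ at most by a sign. It therefore preserves the form of the equation and all regularity assumptions, and we keep the notation. We work in $G=(0,T)\times O'\times[0,\epsilon)$ with $\epsilon$ small. On $S$, the new $a_{nj}$ with $j<n$ are the components of the old $-a\nu$ times a common positive factor. Hence
\begin{equation}\label{flat}
u=\partial_nu=0,\qquad \sum_{j<n}a_{nj}\partial_j\psi\ge0\qquad\text{on }\{x_n=0\}.
\end{equation}

Let $\Psi_0=\psi(x')-Nx_n^2-N(t-t_0)^2$. By (UC), $u$ vanishes in $G$ over $Z$. So we can fix $N\ge1$ such that $\supp u\cap\{\Psi_0\ge\delta\}$ is a compact subset of $G$. Since $Pu=Rf$, this set contains $(t_0,y',0)$, where $\Psi_0=2\delta$. Subtracting a constant from $\Psi_0$, we obtain $\Psi$ such that
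\begin{equation}\label{max}
\max_{\supp u}\Psi=0,\qquad \supp u\cap\{\Psi\ge-\delta\}\ \text{ is compact in }G.
\end{equation}
For $\lambda,\tau\ge1$ set $\varphi=\lambda^{-1}e^{\lambda\Psi}$, $G_\lambda=G\cap\{|\Psi|<1/\lambda\}$, and
\[
\|h\|_\tau=\|e^{\tau\varphi}h\|_{L^2(G)},\qquad
[v]_\tau=\|\partial_tv\|_\tau+\|\nabla^2v\|_\tau+\tau\|\nabla v\|_\tau+\tau^2\|v\|_\tau .
\]
In this section, $C$ and $O(\cdot)$ denote bounds independent of $\lambda$ and $\tau$, while $O_\lambda(\cdot)$ may depend on $\lambda$.

\begin{lemma}\label{L2} {\bf (Carleman estimate).}
For $\lambda\ge\lambda_0$ and $\tau\ge\tau_0(\lambda)$, we have
\[
\lambda[v]_\tau^2\le C\tau\|Pv\|_\tau^2
\]
for all $v\in H^{1,2}$ which have compact support in $G_\lambda$ and vanish on $\{x_n=0\}$.
\end{lemma}

{\bf Proof of Lemma \ref{L2}.} The left-hand side absorbs lower order terms, so we may take $b=c=0$ and $v$ real. By odd reflection and mollification we may take $v$ smooth. Put
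\[
X=a\nabla\varphi,\qquad p=X\cdot\nabla\varphi,\qquad \mu=\lambda X\cdot\nabla\Psi .
\]
On $G_\lambda$ we have $X=O(1)$, $C^{-1}\le p\le C$, $C^{-1}\lambda\le\mu\le C\lambda$, and
\[
\partial_jX_k=\lambda(\partial_j\Psi)X_k+O(1),\quad \ddiv X=\mu+O(1),\quad \ddiv(pX)=3\mu p+O(1).
\]
Let $w=e^{\tau\varphi}v$ and $Aw=-\ddiv(a\nabla w)$. Then $e^{\tau\varphi}Pv=P_1w+P_2w+O_\lambda(\tau|w|)$, where
\[
P_1w=\partial_tw+2\tau X\cdot\nabla w+2\tau\mu w,\qquad P_2w=Aw-\tau^2pw .
\]
Integration by parts in $L^2(G)$ gives
\begin{align}
(Aw,\partial_tw)&=O(\|\nabla w\|^2),\nonumber\\
(Aw,2\tau X\cdot\nabla w)&=\tau\int_G\bigl(2\lambda e^{\lambda\Psi}(a\nabla\Psi\cdot\nabla w)^2-\mu\,a\nabla w\cdot\nabla w\bigr)\nonumber\\
&\quad+\tau\int_{x_n=0}a_{nn}X_n|\partial_nw|^2+O(\tau\|\nabla w\|^2),\label{bdry}\\
(Aw,2\tau\mu w)&=2\tau\int_G\mu\,a\nabla w\cdot\nabla w+O_\lambda(\tau\|w\|\,\|\nabla w\|),\nonumber\\
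(-\tau^2pw,P_1w)&=\tau^3\int_G(\mu p+O(1))w^2+O_\lambda(\tau^2\|w\|^2).\nonumber
\end{align}
On $\{x_n=0\}$ we have $\partial_n\Psi=0$, so $X_n\ge0$ by (\ref{flat}). The boundary integral is therefore nonnegative. We add the four identities and take first $\lambda$, then $\tau\ge\lambda$ large, to obtain
\begin{equation}\label{car}
\|P_1w\|^2+\|P_2w\|^2+\lambda\tau\|\nabla w\|^2+\lambda\tau^3\|w\|^2\le C\|Pv\|_\tau^2 .
\end{equation}
The $H^2$ estimate for the Dirichlet problem \cite[Section 8.4]{GT} gives $\|\nabla^2w\|\le C(\|Aw\|+\|\nabla w\|+\|w\|)$. Hence, by the definitions of $P_1$ and $P_2$,
\begin{align*}
[v]_\tau&\le C\bigl(\|\partial_tw\|+\|\nabla^2w\|+\tau\|\nabla w\|+\tau^2\|w\|\bigr)\\
&\le C\bigl(\|P_1w\|+\|P_2w\|+\tau\|\nabla w\|+\tau^2\|w\|\bigr).
\end{align*}
Square this, multiply by $\lambda/\tau\le1$ and use (\ref{car}). $\blacksquare$

\medskip
We return to Lemma \ref{L1}. The operator
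\[
Lz=\partial_n(Pz)-\frac{\partial_nR}{R}\,Pz
\]
eliminates the source: $Lu=0$. Let $\lambda>1/\delta$, and take a smooth function $\chi$ equal to $0$ below $-1/(2\lambda)$ and to $1$ above $-1/(4\lambda)$. Put $z=\chi(\Psi)u$ and $v=\partial_nz$. By (\ref{flat}) and (\ref{max}), both $z$ and $v$ satisfy the hypotheses of Lemma \ref{L2}. By (\ref{coef}),
\begin{equation}\label{point}
|Pv|\le|Lz|+C\sum_D|Dz|,
\end{equation}
where $D$ runs over $\partial_t$ and the spatial derivatives of order at most two, including order zero.

We claim that $\tau\|Dz\|_\tau^2\le C[v]_\tau^2$ for each $D$. If $D$ contains $\partial_n$, then $Dz$ is $v$ or a first spatial derivative of $v$, and the claim is clear. Otherwise $Dz=\int_0^{x_n}Dv$, so $|Dz|^2\le x_n\int_0^{x_n}|Dv|^2$. The function
\[
-\partial_ne^{2\tau\varphi}=4N\tau x_ne^{\lambda\Psi}e^{2\tau\varphi}
\]
is nonnegative on $G$ and at least $\tau x_ne^{2\tau\varphi}$ on $G_\lambda$. Thus Fubini's theorem gives
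\[
\tau\|Dz\|_\tau^2\le\int_G(-\partial_ne^{2\tau\varphi})\int_0^{x_n}|Dv|^2\le\|Dv\|_\tau^2,
\]
which proves the claim.

Lemma \ref{L2} and (\ref{point}) now yield
\[
\lambda[v]_\tau^2\le C\tau\|Lz\|_\tau^2+C[v]_\tau^2 .
\]
Fix $\lambda$ so large that the last term is absorbed. Then $\|v\|_\tau\le C\|Lz\|_\tau$ for all large $\tau$. But $Lz\in L^2(G)$ vanishes where $\Psi>-1/(4\lambda)$. Letting $\tau\to\infty$, we find that $v$ vanishes there too. Since $\Psi$ decreases in $x_n$, so does $u=\int_0^{x_n}v$. This contradicts (\ref{max}). $\blacksquare$

\medskip
{\bf Proof of Theorem \ref{T1}.} We show by induction along each chain that $f=0$ over $O=\pi(S_k)$. In case (b) this is Lemma \ref{L1}. In case (a), let $Z$ be the largest open subset of $O$ over which $f=0$. It is nonempty because $S_k$ meets $S_{k-1}$ or $\Gamma_1$. If $Z\ne O$, connectedness provides a ball $B(q,r)\Subset O$, not contained in $Z$, with $q\in Z$. The function $\psi=r^2-|x'-q|^2$ satisfies $\partial_\nu\psi=0$ by (a). Lemma \ref{L1}, applied over this ball, gives a contradiction.

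Thus $f=0$ over the open set $W=\bigcup\pi(S_K)\supset\mathcal D$. This suffices if $f$ is continuous or $\mathcal O\setminus\mathcal D$ has measure zero.

In the remaining cases $u(t,\cdot,x_n)$ is continuous for almost all $(t,x_n)$; for $n\le4$ this follows from $H^2(\R^{n-1})\subset C^0$. By Sard's theorem for $\pi|_{\partial\Omega}$, almost every point of $\mathcal O$ lies in a ball $B$ over which $\Omega$ consists of finitely many layers $\Omega_i$, each bounded by two graphs. Let $W_i\subset B$ be the largest open set over which $u$ vanishes in $(0,T)\times\Omega_i$. By (UC), the sets $W_i$ cover $W\cap B$, so their closures cover $B$. By continuity, $u=0$ almost everywhere in $(0,T)\times\Omega_i$ over $\overline{W_i}$. Weak derivatives vanish almost everywhere on the zero set of a Sobolev function, so $Rf=Pu=0$ there. Hence $f=0$ over $B$, and therefore in $Q$. $\blacksquare$

\section{Proofs of Theorems \ref{T2} and \ref{T3}.}

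{\bf Proof of Theorem \ref{T2}.} Put $s=x_1+\alpha$, $q=1-|x|^2$ and $\zeta=x_1+ix_2$. Let $F(w)=e^{-1/w}$ for $\operatorname{Re}w>0$. Set $f_0(s)=s^{-4}F(s)$ for $s>0$, and $F(s)=f_0(s)=0$ for $s\le0$. We construct $U\in C^\infty(\overline\Omega)$ with zero Cauchy data on $\partial\Omega$, a constant $M$ and a positive $R\in C^1(\overline\Omega)$ such that
\begin{equation}\label{helm}
(\Delta+M)U=Rf_0 .
\end{equation}
Then $u=-e^{-Mt}U$ and $f=e^{-Mt}f_0$ have the required properties.

\emph{Step 1: a solution near $s=0$.} We cancel the Cauchy data of $F(s)$ by a harmonic function which is exponentially smaller than $F(s)$ inside the disc. Let $\theta=q/s$. For small $\kappa>0$, the set $\Lambda=\{0<s<\alpha/2,\ 0\le\theta\le\kappa\}$ consists of two thin sectors, whose vertices are the points of $\partial\Omega$ with $s=0$. The holomorphic function
\[
w(\zeta)=\alpha+\frac{\zeta+\zeta^{-1}}2=s\Bigl(1+\frac\theta{2\zeta}\Bigr)
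\]
equals $s$ on $\partial\Omega$. Since $\operatorname{Re}\zeta^{-1}\le-\alpha/2$ on $\Lambda$, for small $\kappa$ we have
\[
|w|\ge \frac s2,\qquad \operatorname{Re}\frac1w\ge\frac1s\Bigl(1+\frac{\alpha\theta}8\Bigr)\quad\text{on }\Lambda .
\]
In each sector let $h$ be the primitive of $F'(w(\zeta))$ which vanishes at the vertex, and let $H=\operatorname{Re}h$. Along the curves $\theta=\text{const}$ we have $|d\zeta|\le C\,ds$. Integrating along them for $k=0$, and differentiating $h'$ for $k\ge1$, we get
\begin{equation}\label{h}
|h^{(k)}|\le C_ks^{-2k}F(s)e^{-\alpha\theta/(8s)}.
\end{equation}
On $\partial\Omega$ the derivative $h'=F'(s)$ is real. Hence $H=F(s)$ and $\nabla H=(F'(s),0)$ there.

Let $\chi=\chi(\theta)$ be smooth, equal to $1$ for $\theta\le\kappa/3$ and to $0$ for $\theta\ge2\kappa/3$. Put $U_0=F(s)-\chi H$ for $0<s<\alpha/2$, and $U_0=0$ for $s\le0$. By (\ref{h}), $U_0$ is smooth, and its Cauchy data on $\partial\Omega$ vanish. Since $F''=(1-2s)f_0$, for any fixed $M$ and $s>0$ we have
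\begin{equation}\label{loc}
(\Delta+M)U_0=(1-2s+e)f_0,\qquad
e=s^4\Bigl(M-\frac{[\Delta,\chi]H+M\chi H}{F(s)}\Bigr).
\end{equation}
The commutator is supported in $\theta\ge\kappa/3$. So (\ref{h}) gives $|e|\le Cs^4$ and $|\nabla e|\le Cs^2$.

\emph{Step 2: extension to the disc.} Let $\beta$ be smooth and convex, zero on $(-\infty,0]$ and positive on $(0,\infty)$. For $0<\epsilon<\alpha/6$ put $V=\beta(s-\epsilon)q^2$. Then $V$ has zero Cauchy data, and
\[
(\Delta+M)V=\beta''q^2-8x_1\beta'q+(8-16q+Mq^2)\beta .
\]
We have $x_1\beta'(s-\epsilon)\le C\beta(s-\epsilon)$ on $\Omega$, with $C$ independent of $\epsilon$: the left side is nonpositive for $x_1\le0$, and $s-\epsilon\ge\alpha/2$ otherwise. We can therefore fix $M$, independently of $\epsilon$, so that $(\Delta+M)V\ge\beta(s-\epsilon)$.

Now fix $\epsilon$ so that $1-2s+e>0$ for $0<s\le2\epsilon$. Let $\vartheta(s)$ be smooth, equal to $1$ for $s\le2\epsilon$ and to $0$ for $s\ge3\epsilon$. For a large constant $M_1$, the function $U=\vartheta U_0+M_1V$ satisfies $(\Delta+M)U>0$ on $\overline\Omega\cap\{s>0\}$. Define $R$ by (\ref{helm}) for $s>0$, and by $R=1-2s$ for $s\le0$. By (\ref{loc}), $R$ is positive and of class $C^1$. $\blacksquare$

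\medskip
The proof of Theorem \ref{T3} repeats a single operation, which makes a solution vanish over a small ball. From now on $\Omega$ is the unit ball of $\R^n$ with $n\ge16$, and ``smooth'' means $C^\infty$ up to $\partial\Omega$.

\begin{lemma}\label{L3}
Let $U\in H^3(\Omega)\cap H^1_0(\Omega)$ be real and let $p\in\mathcal O$. Suppose that, over a neighborhood of $p$, $U$ is smooth and $F=\Delta U$ has no zeros in $\overline\Omega$. For small $r>0$ there are real functions $\widetilde U\in H^3(\Omega)\cap H_0^1(\Omega)$, $m(x')$ and $\rho(x)$ with $\Delta\widetilde U=(1+\rho)mF$ such that:

{\rm(i)} $\widetilde U=m=0$ for $|x'-p|\le r$, while $\widetilde U=U$, $m=1$ and $\rho=0$ for $|x'-p|\ge9r$;

{\rm(ii)} for $r<|x'-p|<10r$ the three functions are smooth, and the zeros of $m$ are nowhere dense;

{\rm(iii)} $\rho,\partial_n\rho\in C^0(\overline\Omega)$, and $\|\rho\|_\infty+\|\partial_n\rho\|_\infty+\|\widetilde U-U\|_{H^3}\to0$ as $r\to0$.
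\end{lemma}

{\bf Proof.} Let $s=|x'-p|-r$. Constants below are independent of $r$ and $j$. Call an interval of positive $s$ a \emph{crest} if $\cos(1/s)\ge1/2$ on it. For small $\delta$, the interval $[\delta,2\delta]$ contains a crest of length $\delta^2$. All cut-off errors will be placed on crests.

Let $\eta(s)$ rise from $0$ to $1$ on a crest in $[r/4,r/2]$, with $|\eta^{(k)}|\le C_kr^{-2k}$. Let $\beta\ge0$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and real analytic on $(1/2,1)$. Put
\[
g=r^{-7}s^2\beta(s/r)\cos(1/s)\ \ (s>0),\qquad g=0\ \ (s\le0),\qquad m=\eta+g .
\]
Then $m\ge s^2/2$ on every crest in $(0,8r]$, and $m\ge r^{-5}/32$ on $\supp\eta'$. Elsewhere in $s>0$, $m$ is piecewise analytic and vanishes on no interval. So its zeros in $s>0$ are nowhere dense.

Let $\delta_j=2^{-j}r$ for $j\ge0$. Take a dyadic partition of unity $\phi_j(s)$ on $(0,r]$, with $\supp\phi_j\subset[\delta_j/2,2\delta_j]$ and $|\phi_j^{(k)}|\le C_k\delta_j^{-k}$. Solve
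\[
\Delta Y_j=\phi_jgF\ \text{ in }\Omega,\qquad Y_j|_{\partial\Omega}=0 .
\]
Let $\chi_j(s)$ rise from $0$ to $1$ on a crest in $[\delta_j/8,\delta_j/4]$ and return to $0$ on a crest in $[4\delta_j,8\delta_j]$, with $|\chi_j^{(k)}|\le C_k\delta_j^{-2k}$. We claim that
\begin{equation}\label{tail}
|\partial^\gamma Y_j|\le C_\ell\,\delta_j^\ell\quad\text{on }\supp\nabla\chi_j,\quad\text{for }|\gamma|\le2\text{ and every }\ell .
\end{equation}
Indeed, write $Y_j$ by means of the Green function $\mathcal G(x,y)$ of the ball. Its derivatives of order $k$ in $(x,y)$ are $O(|x-y|^{2-n-k})$, and here $|x-y|\ge\delta_j/4$. Use the coordinates $y'=p+(r+s)\omega$ and $y_n=\sigma\sqrt{1-|y'|^2}$, where $|\omega|=1$ and $|\sigma|<1$. The integral in $s$ has the form $\operatorname{Re}\int K(s)e^{i/s}\,ds$, with $K$ supported in $[\delta_j/2,2\delta_j]$ and $|K^{(k)}|\le C_k\delta_j^{-n-7-k}$. Since $e^{i/s}=is^2\partial_se^{i/s}$, each integration by parts gains a factor $\delta_j$. This proves (\ref{tail}).

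It follows that $E_j=[\Delta,\chi_j]Y_j$ satisfies $|E_j|+|\nabla E_j|\le C\delta_j^3$. Also $|\phi_jgF|+|\nabla(\phi_jgF)|\le Cr^{-7}$. Both functions are supported in a set of volume $O(r^{n-2}\delta_j)$. Elliptic regularity gives
\[
\|\chi_jY_j\|_{H^3}\le C\|\phi_jgF+E_j\|_{H^1}\le C\,2^{-j/2}r^{(n-15)/2}.
\]
Moreover $\|(\eta-1)U\|_{H^3}\le Cr^{(n-13)/2}$. Hence $\widetilde U=\eta U+\sum_j\chi_jY_j$ is well defined in $H^3\cap H^1_0$ and tends to $U$ as $r\to0$. It satisfies
\[
\Delta\widetilde U=mF+E,\qquad E=[\Delta,\eta]U+\sum_jE_j .
\]
Set $\rho=E/(mF)$ on the crests used above, and $\rho=0$ elsewhere. The term $[\Delta,\eta]U$ and its $x_n$-derivative are $O(r^{-4})$, so they contribute $O(r)$ to $\rho$ and $\partial_n\rho$. The term $E_j$ contributes $O(\delta_j)$ and is supported in $\delta_j/8\le s\le8\delta_j$. Therefore $\rho$ and $\partial_n\rho$ are $O(r)$ and tend to $0$ as $s\to0$. This proves (iii). Properties (i) and (ii) follow from the construction, since the sums are locally finite in $s>0$. $\blacksquare$

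\medskip
{\bf Proof of Theorem \ref{T3}.} Start with $U_0=(1-|x|^2)/(2n)$ and $R_0=f_0=1$. Let $B_0,B_1,\dots$ be balls forming a base of the topology of $\mathcal O$. We construct solutions of $-\Delta U_k=R_kf_k(x')$ such that $U_k=f_k=0$ over finitely many closed balls, called holes. Outside the holes, $U_k$, $R_k$ and $f_k$ will be smooth and the zeros of $f_k$ nowhere dense.

If $B_k$ meets a hole, we change nothing. Otherwise choose $p\in B_k$ with $f_k(p)\ne0$, apply Lemma \ref{L3} to $U_k$, and put
\[
U_{k+1}=\widetilde U,\qquad f_{k+1}=mf_k,\qquad R_{k+1}=(1+\rho)R_k .
\]
The new hole is $\{|x'-p|\le r\}$. We take $r$ so small that $B(p,10r)\subset B_k$, that $f_k$ has no zeros in $B(p,10r)$, and that
\begin{gather*}
\|U_{k+1}-U_k\|_{H^3}\le2^{-k-2}\|U_0\|_{H^3},\\
\|R_{k+1}-R_k\|_\infty+\|\partial_n(R_{k+1}-R_k)\|_\infty\le2^{-k-2}.
\end{gather*}

Then $U_k\to u\ne0$ in $H^3\cap H^1_0$. Also $R_k\to R\ge1/2$ uniformly, together with the $x_n$-derivatives. Hence $f_k=-\Delta U_k/R_k$ converges in $L^2(\Omega)$ to a function $f(x')$ with $-\Delta u=Rf$. Since $u\ne0$ and $u|_{\partial\Omega}=0$, we have $f\ne0$. The union $W$ of the interiors of the holes meets every $B_k$, so it is dense, and $u=f=0$ over $W$. $\blacksquare$

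\end{document}
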